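\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\lo}{\otimes^{\mathbf{L}}}
\newcommand{\inthom}{\mathcal{H}\textit{om}}
\newcommand{\intend}{\mathcal{E}\textit{nd}}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

\title{Generation time as a \L ojasiewicz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

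\begin{document}

\begin{abstract}
We show that levels in a pretriangulated category over a regular ring are determined by restriction to valuation rings, up to a factor depending only on the dimension. In particular, up to such a factor, the generation time of every nonzero matrix factorization of an isolated singularity is a \L ojasiewicz exponent.
\end{abstract}

\maketitle

\section{Introduction}

The generation time of an object $G$ in a triangulated category counts the cones needed to build all other objects from $G$. Rouquier studied its minimum in \cite{Rouquier}, and Orlov proposed in \cite{Orlov} to study the set of all its values. Ballard, Favero and Katzarkov \cite{BFK} computed this spectrum for the $A_n$ singularities and bounded it from above for every isolated hypersurface singularity. Upper bounds for other local rings were found by Takahashi \cite{Takahashi2}, while Ma, Tu and Yang \cite{MTY} have shown that most smooth projective varieties admit no bound. Katzarkov and Kerr \cite{KK} identified generation time with the length of the bar filtration over the $A_\infty$-algebra of $G$. For matrix factorizations of $z^n$ and the residue field they found this filtration to be the $z$-adic one, and they asked when the generator attached to an ideal $I$ produces the $I$-adic filtration.

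These results leave open how to read the generation time of a given object from its geometry. The qualitative version of the problem is well understood. By the theorems of Hopkins and Neeman \cite{Hopkins, Neeman} for perfect complexes, and of Takahashi \cite{Takahashi1} for hypersurfaces, one decides whether $M$ can be built from $G$ by restricting both to points. We show that one finds how many steps this takes by restricting them to curves. The underlying statement, Theorem \ref{thm:base}, holds for any category linear over a regular ring, with no finiteness or monoidal hypotheses. We write $\lvl_G(M)$ for the number of layers needed to build $M$ from $G$.

\begin{thm}\label{thm:A}
Let $S$ be a regular domain of dimension $1\le d<\infty$, and let $G,M$ be objects of a DG category over $S$. Then
\[ \sup_V \lvl_{G_V}(M_V)\ \le\ \lvl_G(M)\ \le\ d(d+1)\,\sup_V \lvl_{G_V}(M_V), \]
where $V$ runs over the valuation rings between $S$ and its fraction field.
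\end{thm}

For perfect complexes and matrix factorizations this becomes explicit. Given a homomorphism from $S$ to a discrete valuation ring $V$ with uniformizer $t$, let $v(E)\in[0,\infty]$ be the least $n$ such that $t^n$ is null-homotopic on $E_V$. It can be read from a Smith normal form of the differential. Theorem \ref{thm:orders} and Proposition \ref{prop:sharp} give the following quantitative thick subcategory theorem.

\begin{thm}\label{thm:B}
Let $G,M$ be perfect complexes over $S$, or matrix factorizations of one element of $S$. Let $\rho$ be the least integer $r\ge0$ such that $v(M)\le r\,v(G)$ for all $v$. Then
\[ \rho\le \lvl_G(M)\le d(d+1)\,\rho . \]
The constant $d(d+1)$ cannot be replaced by one smaller than $d(d+1)/8$.
\end{thm}

The same formula covers derived categories of complete intersections. For isolated hypersurface singularities we can also maximize over $M$, which is done in Theorem \ref{thm:loj}.

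\begin{thm}\label{thm:C}
Let $k$ be algebraically closed, let $W\in k[[x_1,\dots,x_d]]$ define an isolated singularity, and put $J=(W,\partial_1W,\dots,\partial_dW)$. For a nonzero matrix factorization $G$, let $\mcl(G)$ be the supremum of $v(J)/v(G)$ over formal arcs through the origin. Then the generation time of $G$ satisfies
\[ \tfrac14\,\mcl(G)\ \le\ t(G)+1\ \le\ d(d+1)\,\lceil \mcl(G)\rceil . \]
\end{thm}

Thus the top of the Orlov spectrum is, up to a dimensional constant, the classical \L ojasiewicz exponent of the singularity. Finally, Theorem \ref{thm:adic} addresses the question of Katzarkov and Kerr. When $W\in\m I^2$, their filtration is $I$-adic if and only if $I$ is the maximal ideal $\m$. If the bar construction is formed over $S$ instead of the ground field, it gives the $I$-adic filtration for every complete intersection ideal with $W\in I^2$. Our estimates on generation time are multiplicative, so they do not decide the conjectures of \cite{BFK} on gaps.

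The proof passes to the bar construction over $S$, which commutes with change of base, and then applies a uniform version of the tensor nilpotence theorem \cite{Hopkins, Neeman, Thomason}. The latter is proved by a \v{C}ech argument on a blow-up. We take this argument from the proofs of the Brian\c{c}on--Skoda theorem by Lipman and Teissier \cite{LT} and by Ma, McDonald, R.G.\ and Schwede \cite{MMRS}. Tensor nilpotence was related to levels in \cite{AIN} and to strong generation in \cite{Aoki}. The closest earlier analogue of Theorem \ref{thm:A} that we know is Letz's principle \cite{Letz}, which reduces levels to localizations and completions.

\section{Constructions over a base ring}

In this section we set up the length filtration of \cite{KK} over a commutative ring and compare it with level. We then prove the vanishing statement that allows it to be tested on valuation rings.

\subsection{Fundamental notions}

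Complexes are graded by $\Z$ or by $\Z/2$, and the arguments are the same in both cases. In the second, $D(S)$ denotes the derived category of $\Z/2$-graded complexes over the commutative ring $S$, and bounded complexes are regarded as objects of it by reducing the grading.

Let $\mcc$ be a small DG category over $S$. We assume that its morphism complexes are h-flat, as may be arranged by a cofibrant replacement. We write $D(\mcc)$ for the derived category of right modules and identify objects of $\mcc$ with representable modules. The morphism complex from $G\in\mcc$ to a module $X$ is then $X(G)$. For an $S$-algebra $V$, we write $G_V$ for $G$ regarded as an object of $\mcc\otimes_SV$.

For a class $\mcp$ of objects of $D(\mcc)$, let $\cl{\mcp}_r$ consist of the direct summands of $r$-fold extensions of finite sums of shifts of objects of $\mcp$, with $\cl{\mcp}_0=0$. We put
\[ \lvl_G(M)=\min\{r: M\in\cl{G}_r\},\qquad t(G)=\sup_{M\in\mcc}\lvl_G(M)-1 . \]
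Throughout, the minimum of the empty set is $\infty$. For pretriangulated $\mcc$, the number $t(G)$ is the generation time of \cite{BFK}.

We use two standard facts. The first is the Ghost Lemma \cite{Christensen, Rouquier}: if each of $r$ composable morphisms kills all maps from shifts of objects of $\mcp$, then their composite kills all maps from $\cl{\mcp}_r$. The second is \cite[Proposition 2.2.4]{BvdB}: for $G,M\in\mcc$, allowing infinite sums of shifts of $G$ does not change $\lvl_G(M)$.

\subsection{The relative bar construction}

Fix $G\in\mcc$. For a module $X$ define
\[ \Gamma X=\cone\big(X(G)\otimes_SG\to X\big), \]
and let $\gamma_X:X\to\Gamma X$ be the canonical map. Then $\Gamma$ is an $S$-linear DG functor which preserves quasi-isomorphisms, and $\gamma$ is a natural transformation. Iteration gives $\gamma^r_X:X\to\Gamma^rX$. Its fiber is the bar construction of $X(G)$ over the endomorphism algebra of $G$, formed over $S$ and cut off after $r$ terms.

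\begin{defn}
The \emph{length filtration over $S$} has as its $r$-th step $F^r_S$ the morphisms $X\to Y$ in $D(\mcc)$ which factor through $\gamma^r_X$. The \emph{length} of $M\in\mcc$ is
\[ \ell^S_G(M)=\min\{r\ge0:\gamma^r_M=0\}. \]
For an $S$-algebra $V$ we abbreviate $\ell^V_{G_V}(M_V)$ to $\ell^V_G(M)$.
\end{defn}

The morphism $\gamma^r_M$ is a class in $H^0$ of the h-flat complex $(\Gamma^rM)(M)$. This complex and class involve only the objects $G$ and $M$, and their formation commutes with change of base. Hence
\begin{equation}\label{eq:mono}
\ell^V_G(M)\le\ell^S_G(M),\quad\text{with equality if $S\to V$ is faithfully flat.}
\end{equation}

A morphism $f$ in $D(\mcc)$ is a \emph{ghost} if $f(G)$ vanishes on cohomology. We call it an \emph{$S$-ghost} if $f(G)$ is zero in $D(S)$. Let $\mcg^r$ be the ideal of composites of $r$ ghosts. Over a field the two notions agree, and part (i) below is then the theorem of \cite{KK} that the length filtration is $\mcg^\bullet$. The proof is the formalism of projective classes \cite{Christensen}.

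\begin{lem}\label{lem:length}
Let $\mcp=\{P\lo_SG:P\in D(S)\}$ and $M\in\mcc$.
\begin{itemize}
\item[i)] $F^r_S$ consists of the composites of $r$ $S$-ghosts.
\item[ii)] $\ell^S_G(M)\le r$ if and only if $M\in\cl{\mcp}_r$. In particular $\ell^S_G(M)\le\lvl_G(M)$.
\item[iii)] If $S$ has global dimension at most $d$, then $\mcg^{(d+1)r}\subseteq F^r_S\subseteq\mcg^r$ and $\lvl_G(M)\le(d+1)\,\ell^S_G(M)$.
\end{itemize}
\end{lem}

\begin{proof}
The functor $P\mapsto P\lo_SG$ is left adjoint to evaluation at $G$, and $\gamma$ is the cone of the counit. So $f:X\to Y$ is an $S$-ghost if and only if it kills all maps from $\mcp$, if and only if it factors through $\gamma_X$. Since $S$-ghosts form an ideal, (i) follows by induction on $r$.

The fiber of $\gamma^r_M$ lies in $\cl{\mcp}_r$ by the octahedral axiom, and it has $M$ as a summand if $\gamma^r_M=0$. The converse in (ii) is the Ghost Lemma.

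For (iii), take $P\in D(S)$ and a map to $P$ from a sum of shifts of $S$ which is onto in cohomology. The cohomology of the cone is a syzygy of that of $P$. After $d$ such steps it is projective, and the complex is a summand of a sum of shifts of $S$. So $P$ is built in $d+1$ layers from such sums. By the Ghost Lemma in $D(S)$, a composite of $d+1$ ghosts is an $S$-ghost. Moreover, every object of $\mcp$ is built in $d+1$ layers from sums of shifts of $G$, and the last inequality follows from (ii).
\end{proof}

\subsection{Classes which vanish on valuation rings}

From now on $S$ is a regular noetherian domain of dimension $1\le d<\infty$, with fraction field $K$. We need the following form of the direct summand theorem, due to Bhatt \cite{Bhatt}: if $Y\to\Spec S$ is proper and surjective, then $S\to\mathbf{R}\Gamma(Y,\mco_Y)$ is a split monomorphism in the derived category. Only the birational case is used, for which see also \cite{MMRS}.

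\begin{prop}\label{prop:product}
Let $C_1,\dots,C_d\in D(S)$ and $z_i\in H^0(C_i)$. Suppose that each $z_i$ vanishes in $H^0(C_i\lo_SV)$ for every valuation ring $S\subseteq V\subseteq K$. Then
\[ z_1\otimes\cdots\otimes z_d=0\quad\text{in}\quad H^0(C_1\lo_S\cdots\lo_SC_d). \]
\end{prop}

\begin{proof}
We may assume that $S$ is local of dimension at most $d$, that the $C_i$ are h-flat, and that the $z_i$ are cocycles. Each $V$ has a finitely generated $S$-subalgebra $B$ such that every $z_i$ is a coboundary in $C_i\otimes B$. The space of these valuation rings is quasi-compact \cite[Theorem 10.5]{Matsumura}. So there are finitely many such subalgebras $B_1,\dots,B_n$ with the property that every $V$ contains one of them. Write $B_j=S[\mathfrak a_j/a_j]$ for an ideal $\mathfrak a_j$ and a nonzero $a_j\in\mathfrak a_j$. Let $Y$ be the blow-up of $\mathfrak a_1\cdots\mathfrak a_n$.

Every local ring $\mco_{Y,y}$ contains some $B_j$. Indeed, choose $V$ dominating it and choose $j$ with $B_j\subseteq V$. Let $a$ generate the principal ideal $\mathfrak a_j\mco_{Y,y}$. Then $a_j/a\in\mco_{Y,y}$ is a unit of $V$, hence a unit of $\mco_{Y,y}$, and so $\mathfrak a_j/a_j\subseteq\mco_{Y,y}$. Consequently, for every affine open $U\subseteq Y$, the class of $z_i$ in the $\mco(U)$-module $H^0(C_i\otimes\mco(U))$ vanishes at every prime and is zero.

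The closed fiber of $Y$ has dimension at most $d-1$. We may therefore choose $d$ homogeneous elements of positive degree in the Rees algebra with no common zero on this fiber, and hence none on $Y$. They give an affine open cover $Y=U_1\cup\dots\cup U_d$.

Let $Q_i$ be the complex $S\to\mco(U_i)$ in degrees $0$ and $1$. Since $z_i$ dies on $U_i$, it lifts along $Q_i\to S$ to $H^0(C_i\lo Q_i)$. Let $Q$ be the augmented \v{C}ech complex
\[ S\to\prod_i\mco(U_i)\to\prod_{i<j}\mco(U_i\cap U_j)\to\cdots . \]
Multiplication of functions gives a map $Q_1\lo\cdots\lo Q_d\to Q$ compatible with the projections to $S$. Hence $z_1\otimes\dots\otimes z_d$ lifts to $H^0(C_1\lo\cdots\lo C_d\lo Q)$. But $Q$ is the fiber of the split monomorphism $S\to\mathbf{R}\Gamma(Y,\mco_Y)$, so $Q\to S$ is zero in $D(S)$.
\end{proof}

\section{Dimensions and valuations}

We begin this section with the general change of base formula. We then compute lengths over a valuation ring for complexes and matrix factorizations, and show that the resulting estimate has the right order in $d$. The last two subsections treat isolated singularities and adic filtrations.

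\subsection{Change of base formula}

\begin{thm}\label{thm:base}
Let $G,M\in\mcc$, and let $\lambda$ be the supremum of $\ell^V_G(M)$ over the valuation rings $S\subseteq V\subseteq K$. Then
\[ \lambda\le\ell^S_G(M)\le d\,\lambda\qquad\text{and}\qquad\lambda\le\lvl_G(M)\le d(d+1)\,\lambda . \]
\end{thm}

\begin{proof}
By \eqref{eq:mono} and Lemma \ref{lem:length}, it suffices to show that $\gamma^{d\lambda}_M=0$ when $\lambda$ is finite. Put $C=(\Gamma^\lambda M)(M)$ and $z=\gamma^\lambda_M\in H^0(C)$. The class $z$ vanishes over every $V$, so $z^{\otimes d}=0$ by Proposition \ref{prop:product}.

Regard elements of $C$ as maps $M\to\Gamma^\lambda M$. Because $\Gamma$ is an $S$-linear DG functor, the rule
\[ c_d\otimes\dots\otimes c_1\longmapsto\Gamma^{(d-1)\lambda}(c_d)\circ\dots\circ\Gamma^\lambda(c_2)\circ c_1 \]
is a map of complexes $C^{\otimes d}\to(\Gamma^{d\lambda}M)(M)$. Naturality of $\gamma^{j\lambda}$ gives
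\[ \gamma^{(j+1)\lambda}_M=\gamma^{j\lambda}_{\Gamma^\lambda M}\circ z=\Gamma^{j\lambda}(z)\circ\gamma^{j\lambda}_M . \]
So this map sends $z^{\otimes d}$ to $\gamma^{d\lambda}_M$, which therefore vanishes.
\end{proof}

Theorem \ref{thm:A} follows, since $\ell^V_G(M)\le\lvl_{G_V}(M_V)\le\lvl_G(M)$. The change of base formula of \cite{KK} assumes a faithful functor, and its constant comes from a spectral sequence. For a central base we obtain a formula with a universal constant which applies, for instance, to the affine charts of any blow-up.

\begin{cor}
Let $S'$ be a commutative $S$-algebra which, for every valuation ring $S\subseteq V\subseteq K$, admits an $S$-homomorphism to some faithfully flat $V$-algebra $V'$. Then
\[ \lvl_G(M)\le d(d+1)\,\lvl_{G_{S'}}(M_{S'}). \]
\end{cor}

\begin{proof}
By \eqref{eq:mono}, $\ell^V_G(M)=\ell^{V'}_G(M)\le\ell^{S'}_G(M)\le\lvl_{G_{S'}}(M_{S'})$.
\end{proof}

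\subsection{Orders and length}

Now let $\mcc$ be one of two DG categories. The first consists of bounded complexes of finitely generated projective $S$-modules, and for it we set $W=0$. The second is $MF(S,W)$ for some $W\in S$, whose objects are $\Z/2$-graded finitely generated projective modules with an odd operator $\partial$ satisfying $\partial^2=W$. Since $S$ has finite global dimension, the morphism complexes $\inthom(G,M)$ are h-projective.

For such an object $E$ over any ring, let $\ann(E)$ be the ideal of scalars which are null-homotopic on $E$. An exact triangle $E'\to E\to E''$ gives
\begin{equation}\label{eq:triangle}
\ann(E')\ann(E'')\subseteq\ann(E).
\end{equation}
Call an object \emph{elementary of type $a$} if it has a homogeneous basis $e,f$ with $\partial e=af$ and $\partial f\in(a)e$. A free module of rank one with $\partial=0$ is also called elementary, of type $0$. An elementary object of type $a$ has annihilator $(a)$, and this description persists under any change of base.

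\begin{lem}\label{lem:valuation}
Let $V$ be a valuation ring and an $S$-algebra, and let $G,M\in\mcc$.
\begin{itemize}
\item[i)] Every complex or matrix factorization of finite rank over $V$ is a direct sum of elementary objects. In particular its annihilator is principal.
\item[ii)] $\ell^V_G(M)=\min\{r\ge0:\ann(G_V)^r\subseteq\ann(M_V)\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\partial\neq0$, let $a$ be a matrix entry of least valuation and write $\partial=a\partial'$. Then $(\partial')^2$ is a scalar. There are a homogeneous basis vector $e$ and a homogeneous functional $\phi$ with $\phi(f)=1$, where $f=\partial'e$. The map
\[ u\longmapsto\phi(\partial'u)\,e+\phi(u)\,f \]
commutes with $\partial'$ and is a projection onto the span of $e$ and $f$, which is elementary of type $a$. Now induct on the rank.

(ii) Let $\ann(G_V)=(a)$. Multiplication by $a$ on $M_V$ is a $V$-ghost. So $\ell^V_G(M)\le r$ implies $a^r\in\ann(M_V)$, by Lemma \ref{lem:length}(i).

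Conversely, suppose that $a^r\in\ann(M_V)$. We may assume that $M_V$ is not contractible, so that $r\ge1$ and $a$ is not a unit. The complex $\intend(G_V)$ also has annihilator $(a)$. By (i) it has, up to shift, the direct summand $\cone(a:V\to V)$ if $a\neq0$, and the direct summand $V$ if $a=0$. Since
\[ M_V\otimes\intend(G_V)\cong\inthom(G_V,M_V)\otimes G_V , \]
in either case the cone of $a$ on $M_V$ lies in $\cl{\mcp}_1$, where $\mcp$ is formed over $V$. By the octahedral axiom the cone of $a^r$ lies in $\cl{\mcp}_r$. This cone has $M_V$ as a summand, and Lemma \ref{lem:length}(ii) applies.
\end{proof}

The next lemma lets us restrict attention to discrete valuations.

\begin{lem}\label{lem:discrete}
If $\ann(G_V)^r\not\subseteq\ann(M_V)$ for some valuation ring $V$ over $S$, then the same holds for some discrete valuation ring $V'$ over $S$. If moreover $S=k[[x_1,\dots,x_d]]$ with $k$ algebraically closed and $S\to V$ is local, then $S\to V'$ may be taken to be a local $k$-homomorphism to $k[[t]]$.
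\end{lem}

\begin{proof}
Decompose $G_V$ and $M_V$ as in Lemma \ref{lem:valuation}, and let $a$ and $a'$ generate their annihilators. The hypothesis says that $a^r\ne0$ and $a'=a^ru$ with $u\in\m_V$. Choose a finitely generated $S$-subalgebra $B\subseteq V$ containing $a,a',u$, over which both decompositions and the divisibility relations among $a$, $a'$ and the types are defined. Over every valuation ring $V'$ which is a $B$-algebra, the two annihilators are then $aV'$ and $a'V'$. It suffices to find $B\to V'$ sending $u$ to a nonunit and $a^r$ to a nonzero element.

If $B$ is a field, take $V'=B[[t]]$. Otherwise let $\hat B$ be the completion of $B$ at a maximal ideal containing $\m_V\cap B$. It has positive dimension and $a^r$ is a nonzerodivisor in it. So it has a one-dimensional quotient domain in which $a^r\neq0$. Let $V'$ be the normalization of this quotient. In the situation of the last sentence, the residue field is $k$ by the Nullstellensatz, so $V'\cong k[[t]]$.
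\end{proof}

For a homomorphism from $S$ to a discrete valuation ring $V$ with valuation $v$, define the \emph{order} $v(E)=v(\ann(E_V))$. With the convention $0\cdot\infty=0$, put
\[ \rho_G(M)=\min\{r\in\Z_{\ge0}: v(M)\le r\,v(G)\text{ for all }v\}. \]

\begin{thm}\label{thm:orders}
For perfect complexes or matrix factorizations over $S$,
\[ \rho_G(M)\le\ell^S_G(M)\le d\,\rho_G(M)\qquad\text{and}\qquad\rho_G(M)\le\lvl_G(M)\le d(d+1)\,\rho_G(M). \]
\end{thm}

\begin{proof}
Lemma \ref{lem:valuation}(ii) and \eqref{eq:mono} give $\rho_G(M)\le\ell^S_G(M)\le\lvl_G(M)$. Lemmas \ref{lem:valuation}(ii) and \ref{lem:discrete} give $\ell^V_G(M)\le\rho_G(M)$ for every valuation ring $V$. Now apply Theorem \ref{thm:base}.
\end{proof}

\begin{cor}
Let $R=S/(f_1,\dots,f_c)$ for a regular sequence $f_1,\dots,f_c$. Identify $D^b(R)$ with the category of $\Z$-graded matrix factorizations of $\sum f_i\xi_i$ over $S[\xi_1,\dots,\xi_c]$, where $\deg\xi_i=2$, as in \cite[Section 7]{BS}. Then for $G,M\in D^b(R)$,
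\[ \rho_G(M)\le\lvl_G(M)\le(d+c)(d+c+1)\,\rho_G(M), \]
where $\rho$ is computed over the ring $S[\xi_1,\dots,\xi_c]$.
\end{cor}

\begin{proof}
It suffices to check that reducing the grading modulo $2$ does not change levels. Form a tower $M=M_0\to M_1\to\cdots$ of modules, in which $M_{i+1}$ is the cone of a map to $M_i$ from a sum of shifts of $G$ that is onto on $H^*(M_i(G))$. As in Lemma \ref{lem:length}(ii), the level of $M$ is the least $r$ for which $M\to M_r$ vanishes. Reducing the grading takes this tower to one of the same kind, and does not affect whether a class in $H^0(M_r(M))$ vanishes.
\end{proof}

\subsection{Sharpness}

The factor $d$ in Theorem \ref{thm:orders} is optimal, by the usual example for the Brian\c{c}on--Skoda theorem.

\begin{eg}
Let $S=k[x_1,\dots,x_d]$ and $b=x_1\cdots x_d$. Let $G$ and $M$ be the Koszul complexes on $b$ and on $x_1^d,\dots,x_d^d$. Then $\rho_G(M)=1$. Multiplication by $b$ on $M$ is an $S$-ghost whose $(d-1)$-st power is nonzero, so $\ell^S_G(M)=d$.
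\end{eg}

It is less evident that this loss multiplies with the one in Lemma \ref{lem:length}(iii). The following construction shows that it does, and completes the proof of Theorem \ref{thm:B}, whose last assertion is trivial for $d=1$.

\begin{prop}\label{prop:sharp}
For $d\ge2$ there are perfect complexes $G,M$ over a polynomial ring in $d$ variables with $\rho_G(M)\le2$ and $\lvl_G(M)\ge\lfloor(d+1)^2/4\rfloor$.
\end{prop}

\begin{proof}
Write $d=m+e$ with $m=\lfloor(d+1)/2\rfloor$, and put $n=m(e+1)=\lfloor(d+1)^2/4\rfloor$. Let $A=k[b,y_1,\dots,y_e]$. Let $L$ be the exterior algebra over $A$ on generators $\eta,\theta_1,\dots,\theta_e$ of degree $1$, with differential given by multiplication by $b\eta+\sum y_j\theta_j$. Its cohomology is $k$, in degree $e+1$. Define a complex $P=\bigoplus_{i=0}^eL\epsilon_i$, with $\deg\epsilon_i=-i$, by
\[ \partial(u\epsilon_i)=(\partial u)\epsilon_i+(-1)^{|u|}\,\eta\theta_{i+1}u\,\epsilon_{i+1}, \]
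where the last term is omitted for $i=e$. This squares to zero because $\eta^2=0$. The complex $P$ has three properties.

First, $b$ is zero on $P$ in $D(k[b])$. Indeed, the $i$-th layer has cohomology $k$ in degree $e+1-i$, so every cohomology group of $P$ is $0$ or $k$. Over $k[b]$ a complex is the sum of its cohomology groups.

Second, $y_j^2$ is null-homotopic on $P$. The operator $\partial/\partial\theta_j$ is a homotopy from $y_j$ to a chain map whose only component is $\pm\eta:L\epsilon_{j-1}\to L\epsilon_j$, and this map has square zero.

Third, $P_0=P/(y_1,\dots,y_e)P$ has a resolution of $k[b]/(b^{e+1})$ as a direct summand. To see this, grade $P_0$ by $\Z^e$, giving the $\theta_j$ the standard basis vectors as degrees and giving $b$, $\eta$ and $u_i=\theta_1\cdots\theta_i\epsilon_i$ degree zero. The part of degree zero has basis $u_i,\eta u_i$ for $0\le i\le e$. Its differential is $\partial u_i=b\,\eta u_i\pm\eta u_{i+1}$, with $u_{e+1}=0$.

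Now let $S=k[x_1,\dots,x_m,y_1,\dots,y_e]$, an $A$-algebra via $b=x_1\cdots x_m$. Let $G$ be the dual of $P\otimes_AS$, and let $M$ be the Koszul complex on $x_1^n,\dots,x_m^n,y_1^2,\dots,y_e^2$. By the second property, $\inthom(G,M)=P\otimes_AM$ is isomorphic in $D(A)$ to a sum of shifts of
\[ P\lo_{k[b]}k[x_1,\dots,x_m]/(x_1^n,\dots,x_m^n). \]
By the first property, $b$ kills its cohomology. So multiplication by $b$ on $M$ is a ghost. Since $b^{n-1}\neq0$ on $H^0(M)$, the Ghost Lemma gives $\lvl_G(M)\ge n$.

Finally, let $S\to V$ be a map to a discrete valuation ring, and put $\mu=\min v(x_i)$ and $\nu=\min v(y_j)$. Then $v(M)\le\min(n\mu,2\nu)$. If $v(G)\ge\nu$, this is at most $2v(G)$. Suppose instead that $v(G)<\nu$, and write $a=\partial h+h\partial$ on $P_V$ with $v(a)=v(G)$. The differential $\partial_0$ of $(P_0)_V$ differs from $\partial$ by entries of valuation at least $\nu$. Hence $\partial_0h+h\partial_0=a\psi$, where $\psi$ is a chain map congruent to the identity modulo $\m_V$. As $\psi$ is invertible, $a$ is null-homotopic on $(P_0)_V$. The third property then gives
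\[ v(G)\ge(e+1)\,v(b)\ge n\mu\ge v(M).\qedhere \]
\end{proof}

\subsection{Generation time for isolated singularities}

Let $k$ be algebraically closed and $S=k[[x_1,\dots,x_d]]$, with maximal ideal $\m$. Let $0\ne W\in\m^2$, and assume that $J=(W,\partial_1W,\dots,\partial_dW)$ is $\m$-primary. An \emph{arc} is a local $k$-homomorphism $\alpha:S\to k[[t]]$ with $\alpha(\m)\neq0$.

The element $W$ is null-homotopic on every matrix factorization, and differentiating $\partial^2=W$ shows the same for its partial derivatives. A factorization $G$ which is nonzero in the homotopy category is equivalent to one whose differential has entries in $\m$. So along every arc
\begin{equation}\label{eq:range}
0<v(\m)\le v(G)\le v(J)<\infty .
\end{equation}
We define
\[ \mcl(G)=\sup_\alpha\frac{v(J)}{v(G)},\qquad\mcl(W)=\sup_\alpha\frac{v(J)}{v(\m)} . \]
For a convergent $W$ over $\mathbb{C}$, the number $\mcl(W)$ is the least $\theta$ for which an inequality $|\nabla W(x)|\ge c|x|^\theta$ holds near the origin \cite{LJT}.

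We recall that the homotopy category of $MF(S,W)$ is equivalent to the singularity category of $S/(W)$, compatibly with flat maps of regular rings. The factorization corresponding to a module is called its \emph{stabilization}. If $W=\sum u_iw_i$ for a regular sequence $u_1,\dots,u_c$, then the stabilization of $S/(u_1,\dots,u_c)$ is the Koszul factorization, whose differential has entries $\pm u_i$ and $\pm w_i$; see \cite{Eisenbud, Dyckerhoff}.

\begin{thm}\label{thm:loj}
Every nonzero $G\in MF(S,W)$ satisfies
\[ \tfrac14\,\mcl(G)\le t(G)+1\le d(d+1)\,\lceil\mcl(G)\rceil . \]
\end{thm}

\begin{proof}
Let $r=\lceil\mcl(G)\rceil\ge1$, and let $M$ be any factorization. Along an arc we have $v(M)\le v(J)\le r\,v(G)$. The inequality $v(M)\le r\,v(G)$ also holds for the constant map $S\to k\to k[[t]]$, where $v(G)=\infty$. If a map from $S$ to a valuation ring $V$ is not local, then $JV=V$ and $M_V$ is contractible. So $\rho_G(M)\le r$ by Lemma \ref{lem:discrete}, and Theorem \ref{thm:orders} gives the upper bound.

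For the lower bound it suffices to find, for each arc $\alpha$, a factorization $M$ with $v(M)\ge v(J)/4$. Substituting $t^2$ for $t$, we may assume that $v(J)=2m$ is even. Put $\alpha_i=\alpha(x_i)$. In $T=S[[t]]$, Taylor expansion gives
\[ W=t^mc+\sum_i(x_i-\alpha_i)\,b_i, \]
where $c=\alpha(W)/t^m$ and $b_i$ restricts to $\alpha(\partial_iW)$ on the graph $x=\alpha(t)$. Let $E\in MF(T,W)$ be the associated Koszul factorization. On the graph its differential is divisible by $t^m$, so it has order $v(E)\ge m$ there.

Now $E$ is the stabilization over $T$ of $N=T/(t^m,x_i-\alpha_i)\cong k[t]/(t^m)$. This is also a module of finite length over $S/(W)$, and we let $M$ be its stabilization over $S$. The exact sequence
\[ 0\to N\otimes_ST\xrightarrow{\ 1\otimes t-t\otimes1\ }N\otimes_ST\to N\to0 \]
exhibits $E$ as the cone of an endomorphism of $M_T$. Restricting to the graph and using \eqref{eq:triangle}, we obtain $m\le v(E)\le2v(M)$, as required.
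\end{proof}

By \eqref{eq:range} we have $\mcl(G)\le\mcl(W)$. Equality holds for the stabilized residue field, which is annihilated by $\m$. This locates the top of the spectrum.

\begin{cor}
The largest element $u$ of the Orlov spectrum of $MF(S,W)$ satisfies
\[ \tfrac14\,\mcl(W)\le u+1\le d(d+1)\,\lceil\mcl(W)\rceil . \]
\end{cor}

The upper bound of \cite{BFK} for $u+1$ is $2(d+1)$ times the Loewy length of $S/J$. That length is at most $d\lceil\mcl(W)\rceil$ by the Brian\c{c}on--Skoda theorem. So their bound is sharp for every isolated hypersurface singularity, up to a factor depending only on $d$.

\subsection{Ghosts and adic filtrations}

We conclude with the question of \cite{KK}. Let $(S,\m,k)$ be any regular local ring of dimension $d\ge1$, let $I\subseteq\m$ be an ideal, and let $0\ne W\in I^2$. Write $F^r_I$ for the morphisms in $MF(S,W)$ which are homotopic to a matrix with entries in $I^r$.

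We use the following model $G$ of the stabilization of $S/I$. Let $F$ be the minimal free resolution of $S/I$, and write $W=\sum a_ib_i$ with $a_i,b_i\in I$. By \cite[Theorem 7.1]{Eisenbud}, $F$ carries higher homotopies $\sigma_\beta$ for the $a_i$, indexed by multi-indices, with $\sigma_0=\partial_F$. The operator $\sum_\beta b^\beta\sigma_\beta$ has square $W$ and makes $F$ into a factorization $G$. Its differential is congruent to $\partial_F$ modulo $I$. Filtering by homological degree shows that the augmentation induces a quasi-isomorphism
\begin{equation}\label{eq:stab}
\inthom(M,G)\to M^\vee\otimes S/I
\end{equation}
for every factorization $M$.

\begin{thm}\label{thm:adic}
For this $G$, the following hold on morphisms in $MF(S,W)$.
\begin{itemize}
\item[i)] $F^1_S=F^1_I$, and $\mcg^{(d+1)r}\subseteq F^r_S\subseteq F^r_I$ for all $r$. Moreover $v(G)=v(I)$ for all $v$.
\item[ii)] If $I$ is generated by a regular sequence, then $F^r_S=F^r_I\subseteq\mcg^r$ for all $r$.
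\item[iii)] If $I=\m$, then $\mcg^r=F^r_I$ for all $r$. If $I\neq\m$ and $W\in\m I^2$, then $\mcg^1\ne F^1_I$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By \eqref{eq:stab}, $\intend(G)$ is quasi-isomorphic to $F^\vee\otimes S/I$. The term $F_0^\vee\otimes S/I=S/I$ is a direct summand of this complex, and it is generated by the image of $1_G$. A morphism $f:M\to N$ is an $S$-ghost exactly when $f\otimes1_G$ vanishes in the cohomology of $\inthom(M,N)\otimes\intend(G)$. This happens exactly when $f$ vanishes in the cohomology of $\inthom(M,N)\otimes S/I$, that is, when $f\in F^1_I$. The modules $\Gamma^jM$ are represented by matrix factorizations, so $\gamma^r_M$ is a composite of $r$ elements of $F^1_I$. Together with Lemma \ref{lem:length}(iii), this proves the inclusions.

The same description shows that $I\subseteq\ann(G)$, and that $V/IV$ is a summand of the cohomology of $\intend(G_V)$. Hence $v(G)=v(I)$.

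(ii) Let $I=(u_1,\dots,u_c)$. Over $\Z[U_1,\dots,U_c]$ the powers of $(U_1,\dots,U_c)$ have linear free resolutions. A graded lift of the inclusion between consecutive powers therefore has entries of degree one. Since the $u_i$ form a regular sequence, substituting $u_i$ for $U_i$ gives free resolutions $L_j$ of $I^j$, and lifts $L_{j+1}\to L_j$ of the inclusions with entries in $I$. A morphism $M\to N$ with entries in $I^r$ factors up to homotopy as
\[ M\to L_r\otimes N\to L_{r-1}\otimes N\to\dots\to L_0\otimes N=N . \]
The last $r$ maps are $S$-ghosts by (i).

(iii) Suppose that $I=\m$. By \eqref{eq:stab} and duality, $\inthom(G,M)$ is equivalent to a finite sum of shifts of the Koszul complex on a minimal generating set $x_1,\dots,x_d$ of $\m$. Since $\m\subseteq\ann(G)$, the object $\inthom(G,M)\otimes G$ is a sum of shifts of $G$. Thus every ghost out of $M$ factors through $\gamma_M$. By induction $\mcg^r=F^r_S$, and this equals $F^r_I$ by (ii).

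Suppose now that $I\neq\m$ and $W\in\m I^2\subseteq\m^2I$. Write $-W=\sum x_ix_jw_{ij}$ with $w_{ij}\in I$. On the exterior algebra $E$ over $S$ with generators $e_1,\dots,e_d$, let $\iota_i$ be contraction with the $i$-th dual vector, and put
\[ \partial=\sum_ix_i\iota_i+\sum_{i,j}x_jw_{ij}\,e_i\wedge,\qquad\theta_i=\iota_i-\sum_jw_{ij}\,e_j\wedge . \]
Then $E$ is a factorization of $-W$, and the $\theta_i$ anticommute with $\partial$. Let $M=E^\vee$, and let $f:M\to M[d]$ be dual to $\theta_1\cdots\theta_d$.

By \eqref{eq:stab}, $\inthom(M,G)$ is quasi-isomorphic to the Koszul complex of $S/I$, on which $f$ acts as $\pm\iota_1\cdots\iota_d$. On homology this is the map from the socle of $S/I$ to $k$, which is zero because $I\ne\m$. The homology has finite length, so the cohomology of the dual complex $\inthom(G,M)$ is obtained from it functorially by applying $\operatorname{Ext}^d_S(-,S)$. Hence $f$ is a ghost. On the other hand, $f$ has a unit entry, while the differential of $M$ has entries in $\m$. So $f$ is not in $F^1_I$.
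\end{proof}

\begin{eg}
For an isolated singularity with $W\in I^2$, Theorems \ref{thm:loj} and \ref{thm:adic}(i) show that the generation time of $S/I$ is governed by $\sup_\alpha v(J)/v(I)$. This is the \L ojasiewicz exponent of $J$ with respect to $I$ \cite{LJT}. For example, take $W=\sum x_i^{n_i}$ in characteristic zero and $I=(x_1^{s_1},\dots,x_d^{s_d})$ with $1\le s_i\le n_i/2$. The exponent is then $\max_i(n_i-1)/s_i$.

When $d=1$ and $W=z^n$, Theorem \ref{thm:orders} gives the length exactly. For $1\le s,m\le n/2$, the length of $S/(z^m)$ with respect to $S/(z^s)$ is $\lceil m/s\rceil$. Maximizing over $m$ and subtracting one gives the numbers $\lceil\lfloor n/2\rfloor/s\rceil-1$, which make up the Orlov spectrum computed in \cite{BFK}.
\end{eg}

\end{document}
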